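# A short proof that Markov chains on partitions converge to reflected Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hino, Maki and Matsuura proved that certain corrected Markov chains on irregular partitions of a $C^{1,\alpha}$ domain converge to reflected Brownian motion. We prove their theorem with one volume comparison and one Taylor expansion, treating interior and boundary cells together. A separate short argument removes their hypothesis that the $C^2$ Neumann functions form a core.

## 1. Known results and what is new

Stroock and Varadhan [9] approximated reflected diffusions in $C^2$ domains by Markov chains. Burdzy and Chen [5] approximated reflected Brownian motion (RBM) in general bounded domains by lattice walks.

For irregular partitions, the best result I know is the main theorem of Hino, Maki and Matsuura [1, Theorem 2.8]. The only proof I know is theirs, with its 2026 erratum [2]. It proves convergence of generators through 23 lemmas (Sections 3–4 and Appendix A of [1]) and then applies the standard convergence theorem for Feller processes.

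This paper makes two contributions.

1. **A short proof of the full theorem (Section 3).** We keep the standard last step and replace the 23 lemmas by two computations. The first shows that a rescaled jump is nearly uniform on a ball or half-ball. This gives at once the invertibility and near-isotropy of the second-moment matrix, the time scale and the size of the corrector. The second is a Taylor expansion in the discrete jump itself. No cone condition, separate eigenvalue bound or cell-by-cell integration of remainders is needed. No lemma of [1] is used.

2. **Removal of the core hypothesis (Section 4).** This hypothesis fails for some $C^{1,\alpha}$ domains [1, Remark 2.10]. We prove convergence without it. Only this extension uses elliptic regularity.

The chains and the corrector are due to [1]. Matching two moments, and using test functions whose normal derivative has a sign, go back at least to [9]. Section 4 uses the usual comparison argument for monotone schemes (compare [3]).

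## 2. Setting and statement

### The domain and the limit process

Write $m$ for Lebesgue measure and $\omega_d$ for the volume of the unit ball. Let $D\subset\mathbb R^d$ be a possibly unbounded $C^{1,\alpha}$ domain, $0<\alpha\le1$, in the sense of [1]. That is, there are $R,M>0$ such that each $a\in\partial D$ is the origin of orthonormal coordinates in which
$$D\cap B(a,R)=\{y\in B(0,R):y_d>F_a(y')\}.$$
Here $F_a(0)=0$, $\nabla F_a(0)=0$, and both the supremum norm and the $\alpha$-Hölder constant of $\nabla F_a$ are at most $M$. Thus $|F_a(y')|\le M|y'|^{1+\alpha}$, and the inward normal $\nu(a)$ is the last coordinate vector.

As in [1], the RBM $X$ is the conservative Feller diffusion on $\overline D$ with Dirichlet form $\frac12\int_D\langle\nabla u,\nabla v\rangle$ on $H^1(D)$. It solves $dX=dB+\nu(X)\,d\ell$, where $\ell$ is the boundary local time [4, 7]. Let $\mathcal L$ be its generator on $C_\infty(\overline D)$, the continuous functions vanishing at infinity. By Itô's formula, $\mathcal L=\frac12\Delta$ on
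$$\mathcal C=\{f|_{\overline D}: f\in C_c^2(\mathbb R^d),\ \partial_\nu f=0\text{ on }\partial D\}.$$

### The partitions

For each $n$, let $\mathcal K_n$ be a locally finite family of compact sets of positive measure, called cells. Their union is $\overline D$ and their pairwise intersections are null. A cell $\xi$ has centroid $\bar\xi$ and two given positive radii $\delta=\delta_n(\xi)$ and $\rho=\rho_n(\xi)$.

* If $B(\bar\xi,\delta)\subset D$, then $\xi$ is an *interior cell*. We require $\rho=\delta$ and put $a=\bar\xi$ and $\nu_\xi=0$.
* Otherwise $\xi$ is a *boundary cell*. We require $\rho>\delta$, fix a point $a\in\partial D$ nearest to $\bar\xi$, and put $\nu_\xi=\nu(a)$.

The *neighbours* of $\xi$ are the cells $\eta$ with $\bar\eta\in B(a,\rho)$, and $O$ is their union. Let $\varepsilon$ be the supremum of $|y-\bar\eta|$ over $y\in\eta$ and over all cells $\eta$ that are neighbours or meet $B(a,\rho)$. We suppress the dependence of these objects on $n$ and $\xi$.

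The hypotheses of [1] on the partitions are
$$\theta=\theta_n:=\sup_{\xi}\frac{\varepsilon}{\rho}+\sup_{\xi\text{ boundary}}\frac{\delta}{\rho}+\sup_\xi\rho^\alpha\longrightarrow0, \tag{H}$$
where an empty supremum is $0$, and, for large $n$,

* **(A)** $\inf_\xi\rho>0$;
* **(B)** $\bar\xi\in\overline D$ for every cell $\xi$.

From now on $n$ is large, and **all $O(\cdot)$ and $o(\cdot)$ terms are uniform over cells and their neighbours**.

For a boundary cell, (B) implies that $B(\bar\xi,\delta)$ meets $\partial D$, so $|\bar\xi-a|<\delta$. Also $\bar\xi-a$ is normal to $\partial D$ at $a$, since $a$ is a nearest point. Hence every cell satisfies
$$\bar\xi=a+\rho s\nu_\xi\quad\text{for some }|s|\le\theta. \tag{1}$$
In particular, $\xi$ is its own neighbour.

### The chains

Given $\xi$, choose a neighbour $\eta$ with probability $p_\eta=m(\eta)/m(O)$, and write $\mathbb E$ for the resulting finite average. Put
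$$Z=\frac{\bar\eta-a}{\rho},\qquad \Sigma=\mathbb E[ZZ^{\mathsf T}],\qquad q=\frac{\rho^2}{d}\operatorname{Tr}\Sigma .$$
Note that $|Z|<1$. The operator of [1] is
$$L_nh(\xi)=\frac1q\,\mathbb E\big[(1-c)\,(h(\eta)-h(\xi))\big].$$
The *corrector* $c=c(\xi,\eta)$ solves the linear system written $A(\xi)c=b(\xi)$ in [1]. In our notation this system is
$$\mathbb E[(1-c)Z]=\beta\nu_\xi, \tag{2}$$
where
$$\beta=\frac{2\omega_{d-1}}{\omega_d}\int_0^1t(1-t^2)^{(d-1)/2}\,dt=\frac{2\omega_{d-1}}{(d+1)\omega_d}$$
is the mean height of the upper unit half-ball. The solution of (2) used in the proofs of [1] (end of Section 3 there) is
$$c=\big\langle Z,\ \Sigma^{-1}(\mathbb EZ-\beta\nu_\xi)\big\rangle. \tag{3}$$

The original text defines $c$ by a Moore–Penrose inverse and identifies the result with (3). The erratum [2] points out that this identification is false in general. To be independent of the choice of solution, we allow all small solutions of (2). Call the correctors **admissible** if, for large $n$, they satisfy (2) and $c\le1$, and if
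$$\sup_\xi\mathbb E|c|\to0.$$
This includes every solution obeying the bounds asserted in [1, Lemmas 2.2 and 2.4]. Section 5 covers the literal Moore–Penrose definition.

Let $\mathcal X$ be the space of nonempty compact subsets of $\overline D$ with the Hausdorff metric $d_{\rm H}$. We identify points with singletons.

> **Theorem.** Assume (H), (A) and (B).
>
> **(a)** For large $n$, the correctors (3) are well defined and satisfy $c=O(\theta_n)$. In particular, they are admissible.
>
> **(b)** For any admissible correctors and large $n$, $L_n$ is a bounded Markov generator. Let $X^n$ be its chain started at $\xi_n$, where $d_{\rm H}(\xi_n,x)\to0$ for some $x\in\overline D$. Then $X^n$ converges in law, in the Skorokhod space $\mathcal D([0,\infty),\mathcal X)$, to the RBM started at $x$.

Theorem 2.8 of [1] assumes in addition that $\mathcal C$ is a core for $\mathcal L$.

We use the same general convergence theorem as [1]. Write $\pi_nu(\xi)=u(\bar\xi)$.

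> **Trotter–Kurtz criterion** [6, Theorems 1.6.1 and 4.2.11]. Let $\mathcal L$ generate a conservative Feller process on $\overline D$, and let $L_n$ be bounded Markov generators on $\mathcal K_n$, with chains $X^n$. Suppose that for each $u$ in some core of $\mathcal L$ there are bounded functions $u_n$ on $\mathcal K_n$ with
> $$\|u_n-\pi_nu\|_\infty\to0,\qquad\|L_nu_n-\pi_n\mathcal Lu\|_\infty\to0. \tag{4}$$
> If the centroids of the starting cells tend to $x$, then the centroid processes $\overline{X^n}$ converge in law in $\mathcal D([0,\infty),\overline D)$ to the Feller process started at $x$.

## 3. Proof of the Hino–Maki–Matsuura theorem

### Step 1. A jump is nearly uniform on a ball or half-ball

Let
$$S=(O-a)/\rho,\qquad H=\{z:|z|<1,\ \langle z,\nu_\xi\rangle\ge0\}.$$
So $H$ is the unit ball for an interior cell and a half-ball for a boundary cell. We have
$$\overline D\cap B(a,\rho-\varepsilon)\subset O\subset\overline D\cap B(a,\rho+\varepsilon).$$
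For the first inclusion, a point on the left lies in a cell that meets $B(a,\rho)$. That cell's centroid is within $\varepsilon$ of the point, so the cell is a neighbour. The second inclusion is the triangle inequality.

Thus, outside the shell $1-\theta\le|z|\le1+\theta$, the set $S$ agrees with $\{|z|<1:a+\rho z\in\overline D\}$. For an interior cell, this last set is $H$. For a boundary cell, it agrees with $H$ outside the slab $|\langle z,\nu_\xi\rangle|\le M\theta$, because $|F_a(\rho z')|/\rho\le M\rho^\alpha$. In both cases
$$m(S\triangle H)=O(\theta).$$
Since $m(H)\ge\omega_d/2$, the uniform laws on $S$ and $H$ are at total variation distance $O(\theta)$.

Let $U$ be uniform on $S$, and realize the random neighbour $\eta$ as the cell containing $a+\rho U$. Then $|Z-U|\le\theta$ and $|U|\le2$. So the first two moments of $Z$ are within $O(\theta)$ of those of the uniform law on $H$.

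That law has mean $\beta\nu_\xi$. Since $zz^{\mathsf T}$ is even in $z$, its second-moment matrix is that of the whole ball, namely $I/(d+2)$. Therefore
$$\mathbb EZ=\beta\nu_\xi+O(\theta),\qquad\Sigma=\frac{I}{d+2}+O(\theta),\qquad\frac q{\rho^2}=\frac1{d+2}+O(\theta). \tag{5}$$

In particular, $\Sigma^{-1}$ exists and is uniformly bounded. Formula (3) then gives $c=O(\theta)$ and $\mathbb E[cZ]=\mathbb EZ-\beta\nu_\xi$, which is (2). This proves (a).

For any admissible correctors, the jump rates are nonnegative. By (5) and (A), their sum is bounded in $\xi$ for each large $n$. So $L_n$ is a bounded Markov generator.

### Step 2. One Taylor expansion

Let $f\in C^2(\mathbb R^d)$ have a bounded, uniformly continuous Hessian. Expand $f(\bar\eta)$ and $f(\bar\xi)$ about $a$, using (1):
$$f(\bar\eta)-f(\bar\xi)=\rho\,\langle\nabla f(a),Z-s\nu_\xi\rangle+\frac{\rho^2}2\langle Z,\nabla^2f(a)Z\rangle+o(\rho^2).$$
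Multiply by $(1-c)/q$ and apply $\mathbb E$. The linear term is given exactly by (2). For the quadratic term, (5) and $\mathbb E|c|=o(1)$ give
$$\frac{\rho^2}{q}\,\mathbb E[(1-c)ZZ^{\mathsf T}]=I+o(1).$$
Since $\Delta f(a)=\Delta f(\bar\xi)+o(1)$, we obtain
$$\boxed{\,L_n\pi_nf(\xi)=\tfrac12\Delta f(\bar\xi)+\kappa\,\langle\nabla f(a),\nu_\xi\rangle+o(1),\,} \tag{6}$$
where $\kappa=\frac\rho q\big(\beta-s\,\mathbb E[1-c]\big)$. For large $n$, $\kappa>0$ at every cell, because $|s|\le\theta$.

### Step 3. Passage to the limit

Suppose, as in [1], that $\mathcal C$ is a core. For $f\in\mathcal C$, the $\kappa$-term in (6) vanishes at every cell. Hence (4) holds with $u=f$ and $u_n=\pi_nf$.

Since $|\bar\xi_n-x|\le d_{\rm H}(\xi_n,x)\to0$, the criterion gives $\overline{X^n}\Rightarrow X$. Finally, $\overline D$ embeds isometrically in $\mathcal X$. Every cell is its own neighbour, so
$$\sup_{t\ge0}d_{\rm H}\big(X^n_t,\overline{X^n_t}\big)\le\sup_\xi\varepsilon\to0.$$
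Hence $X^n\Rightarrow X$ in $\mathcal D([0,\infty),\mathcal X)$. ∎

This completes the proof of the main theorem of [1].

## 4. The core hypothesis is unnecessary

Step 3 used the core hypothesis only to obtain (4) on some core. The functions
$$u=(1-\mathcal L)^{-1}g,\qquad g\in C_c^\infty(\mathbb R^d)|_{\overline D},$$
always form a core, since these $g$ are dense in $C_\infty(\overline D)$. Fix such a $u$ and put $u_n=(1-L_n)^{-1}\pi_ng$. Then $L_nu_n-\pi_n\mathcal Lu=u_n-\pi_nu$. It therefore suffices to prove
$$\|u_n-\pi_nu\|_\infty\to0. \tag{7}$$
We approximate $u$ by smooth functions with nonnegative normal derivative and use the sign of $\kappa$.

**Regularity of $u$.** We use the classical boundary Schauder estimate in the following form; see [10, Theorem 2.1] with weight exponent $0$. For $d=1$ it is elementary.

> Let $0<\alpha<1$, let $\mathsf A$ be a symmetric, uniformly elliptic $C^{0,\alpha}$ matrix field on the half-ball $B_1^+$, and let $h$ be bounded. Suppose $w\in H^1(B_1^+)$ satisfies $\int_{B_1^+}\langle\mathsf A\nabla w,\nabla\chi\rangle=\int_{B_1^+}h\chi$ for all $\chi\in C_c^\infty(B_1)$. Then
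> $$\|w\|_{C^{1,\alpha}(B^+_{1/2})}\le C(\|w\|_{L^2}+\|h\|_\infty),$$
> and $\langle\mathsf A\nabla w,e_d\rangle=0$ on the flat boundary. The constant depends only on $d$, $\alpha$, the ellipticity constants and $\|\mathsf A\|_{C^{0,\alpha}}$.

By the description of $X$ through its Dirichlet form, $u\in H^1(D)$ is a weak Neumann solution of $\Delta u=2(u-g)$. It is therefore smooth in $D$.

Near $a\in\partial D$, flatten the boundary by $y\mapsto(y',y_d-F_a(y'))$, rescale by a fixed factor, and apply the estimate, with a smaller exponent if $\alpha=1$. The constants do not depend on $a$. Away from the boundary, use the interior gradient estimate for Poisson's equation [8, Theorem 3.9]. We find that $\nabla u$ extends continuously to $\overline D$, that $\partial_\nu u=0$, and that
$$|\nabla u(y)|\le C\sup_{D\cap B(y,2R)}(|u|+|g|).$$
So $u$, $\nabla u$ and $\Delta u$ are continuous on $\overline D$ and vanish at infinity.

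**Smoothing.** *The function $u$ is a limit of functions in $C_c^\infty(\mathbb R^d)$ in the norm*
$$\|w\|_*=\sup_D\,(|w|+|\nabla w|+|\Delta w|).$$

This is the translation argument familiar from Sobolev spaces. By the decay just proved, cutting $u$ off smoothly outside a large ball changes it little in this norm. By a finite partition of unity, it then suffices to approximate $w=\chi u$, where $\chi\in C_c^\infty(D)$ or $\chi\in C_c^\infty(B(a,R/3))$ with $a\in\partial D$. In the first case $w$ is already in $C_c^\infty(\mathbb R^d)$.

In the second case, extend $w$ by zero off $\operatorname{supp}\chi$ and put $w_t(y)=w(y+t\nu(a))$ for $0<t<R/3$. This translation moves $\overline D\cap B(a,2R/3)$ into $D$ and keeps the rest of $\overline D$ outside $\operatorname{supp}\chi$. Thus $w_t$ is smooth near $\overline D$ and has bounded support, so it agrees on $\overline D$ with a function in $C_c^\infty(\mathbb R^d)$. Uniform continuity of $w$, $\nabla w$ and $\Delta w$ on $\overline D$ gives $\|w_t-w\|_*\to0$ as $t\to0$.

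**A barrier.** *There is a smooth function $\phi$ on $\mathbb R^d$, bounded together with each of its derivatives, such that $\partial_\nu\phi\ge1$ on $\partial D$.*

Take a radial $\psi\in C_c^\infty(B(0,R))$ with $\psi\ge0$ and $\psi=1$ on $B(0,R/2)$. The function $\phi_0(y)=\int_D\psi(z-y)\,dz$ and each of its derivatives are bounded. In the coordinates at $a\in\partial D$,
$$\partial_\nu\phi_0(a)=-\int_{z_d>F_a(z')}\partial_d\psi(z)\,dz=\int_{\mathbb R^{d-1}}\psi(z',F_a(z'))\,dz'.$$
The last integrand equals $1$ for $|z'|<R/(2+2M)$. So a constant multiple of $\phi_0$ works.

**Comparison.** Given $\gamma>0$, choose $v\in C_c^\infty(\mathbb R^d)$ with $\|v-u\|_*\le\gamma$, and set $f=v+\gamma\phi$. Then $\partial_\nu f\ge0$ on $\partial D$. With $C$ independent of $\gamma$, we also have
$$|f-u|\le C\gamma,\qquad|f-\tfrac12\Delta f-g|\le C\gamma\qquad\text{on }\overline D.$$
Since $\kappa>0$, formula (6) gives
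$$(1-L_n)\pi_nf\le\pi_ng+C\gamma+o(1).$$
The operator $(1-L_n)^{-1}=\int_0^\infty e^{-t}e^{tL_n}\,dt$ preserves order and fixes constants. Applying it yields $\pi_nf\le u_n+C\gamma+o(1)$, and hence
$$\pi_nu-u_n\le2C\gamma+o(1).$$
Replacing $g$ by $-g$ gives the same bound for $u_n-\pi_nu$. Let $n\to\infty$ and then $\gamma\to0$. This proves (7), and with it the Theorem in full. ∎

## 5. The Moore–Penrose corrector

The original text of [1] sets $c=A(\xi)^+b(\xi)$, where $A(\xi)$ has columns $p_\eta(\bar\eta-a)$ and $b(\xi)=\rho(\mathbb EZ-\beta\nu_\xi)$. It defines the chains under the condition $|c|<1$ [1, (2.15)]. Our theorem covers this reading too.

**Proposition.** *Assume (H) and (B). If the Moore–Penrose correctors satisfy $|c|\le1$ for large $n$, then they are admissible.*

*Proof.* By (5), $A(\xi)$ has rank $d$, so (2) holds. The vector $c$ lies in the range of $A(\xi)^{\mathsf T}$, so $c=\lambda p_\eta\langle Z,e\rangle$ for some $\lambda\ge0$ and some unit vector $e$. Hence, by (2) and (5),
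$$\mathbb E\big[|c|\,|\langle Z,e\rangle|\big]=\langle\mathbb E[cZ],e\rangle=O(\theta).$$
Split according to whether $|\langle Z,e\rangle|>\sqrt\theta$, and use the variable $U$ of Step 1:
$$\mathbb E|c|\le O(\sqrt\theta)+\mathbb P\big(|\langle U,e\rangle|\le\sqrt\theta+\theta\big)=O(\sqrt\theta).$$
The last equality holds because $|U|\le2$ and $U$ has uniformly bounded density. ∎

Some such condition is needed for this choice to define a chain at all. Take $D=\mathbb R$ and $\rho=\delta=h\to0$. In units of $\rho$, use the cells $[-1-4h,-1+2h]$ and $\eta=[1-h,1]$. Cut the rest of the line into intervals of length at most $h^3$, one of which, $\xi$, is centred at $0$. Then (H), (A) and (B) hold, and $O=[-1+2h,1]$. With $\mu_\zeta=\int_\zeta y\,dy$ and sums over the neighbours of $\xi$,
$$c(\xi,\eta)=\frac{\mu_\eta\sum\mu_\zeta}{\sum\mu_\zeta^2}=\frac{2h^2+O(h^3)}{h^2+O(h^3)}\to2.$$
So one jump rate is negative. By part (a) of the Theorem, this cannot happen for the corrector (3) when $n$ is large.
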